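\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[lined,boxed,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hc}{\hat{c}}

\title{Approximate Pure Nash Equilibria in Weighted Congestion Games:\\ A Short Proof via Additive Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caragiannis, Fanelli, Gravin, and Skopalik proved that $O(1)$-approximate pure Nash equilibria can be computed in polynomial time in weighted congestion games with polynomial latency functions of constant degree $d$. Their guarantee is $\frac{3+\sqrt5}{2}+O(\gamma)$ for linear latencies, for any small $\gamma>0$. For $d\geq2$, it is $d^{d+o(d)}$ in an auxiliary $\Psi$-game and $d^{2d+o(d)}$ in the weighted game.

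We give a short, self-contained proof. Our algorithm has a single rule for moving, stated in terms of two additive thresholds, and one estimate controls everything that it does after any given phase. Viewing a $\Psi$-game as a congestion game with exponentially distributed weights reduces the required properties of the potential to three facts about integrals of polynomials. The same proof gives the later bound of $d^{d+o(d)}$ for weighted games.
\end{abstract}

\section{Introduction}\label{sec:intro}

A pure Nash equilibrium is a convincing prediction of selfish behavior only if it exists and can be found. Weighted congestion games can fail on both counts. It is therefore natural to settle for a $\rho$-approximate equilibrium, a state in which no player can cut her cost by a factor of more than $\rho$. For polynomial latency functions of constant degree, such states can be computed efficiently with constant $\rho$. The purpose of this paper is to prove this in a simple way.

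\medskip\noindent{\bf Problem statement and related work.}
In a weighted congestion game, each player selects a set of resources and pays for their latencies, which grow with the total weight of their users. Pure equilibria exist if the weights are equal \cite{R73} or the latencies are linear \cite{FKS05}, but finding one is {\sf PLS}-complete even when both conditions hold \cite{FPT04,ARV08}. For polynomials of degree $d\geq2$ they need not exist (see \cite{HK12}), although $d$-approximate equilibria always do \cite{CF21}.

Building on their algorithm for unweighted games \cite{CFGS11}, Caragiannis, Fanelli, Gravin, and Skopalik \cite{CFGS15} approximated weighted games by potential games, which they called $\Psi$-games. Their main theorem (Theorem 4.1; we use the numbering of the arXiv version) computes a $(\frac{3+\sqrt5}{2}+O(\gamma))$-approximate equilibrium in $\Psi$-games of degree $1$, and a $d^{d+o(d)}$-approximate one in $\Psi$-games of constant degree $d$. The time is polynomial in the input size and $1/\gamma$. For weighted games, this gives the same guarantee when $d=1$ and $d^{2d+o(d)}$ otherwise.

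The last bound was lowered to $d^{d+o(d)}$ by Feldotto et al.\ \cite{FGKS17}, with a randomized algorithm based on Shapley values, and by Giannakopoulos, Noarov, and Schulz \cite{GNS22}, with a deterministic one based on an approximate potential. Skopalik and Vijayalakshmi \cite{SV20} improved the constants for unweighted games. All three papers keep the outline of \cite{CFGS11,CFGS15} and add technical work to it. A simpler analysis is known for constraint satisfaction games \cite{CFG14}, but it does not cover the games considered here.

\medskip\noindent{\bf Our contribution.}
We prove the main theorem of \cite{CFGS15}, and the bound $d^{d+o(d)}$ for weighted games, using a simpler algorithm. Like the original, it follows best responses of the $\Psi$-game from an arbitrary initial state. The proof invokes no outside result. Three changes make it short.
\begin{itemize}
\item {\em Additive thresholds.} The earlier algorithms group the players by cost and prescribe a different improvement factor for each of two groups. Ours has one rule and one invariant: no active player can gain more than the current scale $b$. This removes the cost classes, the special initial phase, and the auxiliary game that handles low-cost players in \cite[Lemma 4.3]{CFGS15}.
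\item {\em One estimate for the whole future.} An inequality satisfied by the moves of one phase is also satisfied by the moves of all later phases. We can therefore bound the rest of the execution at once, and no errors have to be accumulated over phases as in \cite[Lemmas 4.6 and 4.7]{CFGS15}. The bound on the number of moves also drops, from $O(m^{d+1}n^2\gamma^{-d-5})$ to $O(mn^2\gamma^{-d-3})$. Here $n$ is the number of players and $m$ is the logarithm of the ratio between the largest initial cost and the smallest possible cost.
\item {\em Potentials as integrals.} The potential of a $\Psi$-game is the expected integral of the latencies under random weights. This replaces the six algebraic properties in \cite[Lemma B.1]{CFGS15}, Minkowski's inequality, and the second auxiliary game in \cite[Lemma 3.14]{CFGS15}. Switching the randomness off gives the result for weighted games.
\end{itemize}

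Several ingredients are inherited. Geometrically decreasing scales, irrevocable decisions, partial potentials, and the idea of playing the last moves of the players against the stretch of the potential are due to \cite{CFGS11,CFGS15}. Our stretch bound is an additive version of theirs, and is a price-of-anarchy calculation in the style of \cite{AAE05}. Integrals of latencies go back to Beckmann et al.\ \cite{BMW56} and appear in approximate potentials for weighted games (see \cite{GP23}). The formula for the moments of a sum of exponential variables is classical (see \cite{BP25}). Additive scaling is familiar in local search \cite{OPS04}, and retiring a player who has a large slack resembles the fixing of arcs in minimum-cost flow algorithms \cite{T85}.

\medskip\noindent{\bf Roadmap.}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:marginal} treats the potential, and Section \ref{sec:algo} presents the algorithm and completes the proof. Section \ref{sec:open} lists open problems. Appendix \ref{sec:two}, on which nothing else depends, lowers the guarantee for linear games to $2+O(\gamma)$.

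\section{Definitions and preliminaries}\label{sec:prelim}

A {\em weighted congestion game of degree $d$} has a set $\N$ of $n$ players and a set $E$ of resources. Player $u$ has a weight $w_u>0$ and a set of strategies $\Sigma_u\subseteq2^E$. Resource $e$ has a latency function $f_e(\tau)=\sum_{k=0}^d a_{e,k}\tau^k$ with $a_{e,k}\geq0$. A {\em state} $S=(s_u)_{u\in\N}$ gives each player a strategy, and $(S_{-u},t)$ is the state reached when $u$ switches to $t$. Let $N_e(S)$ be the multiset of the weights of the users of $e$, and let $L_e(S)$ be their sum. The cost of $u$ is
\[c_u(S)=w_u\sum_{e\in s_u}\sum_{k=0}^d a_{e,k}L_e(S)^k.\]
The {\em $\Psi$-game} with the same data is obtained by replacing $L_e(S)^k$ with $\Psi_k(N_e(S))$, where
\[\Psi_k(\{\alpha_1,\dots,\alpha_\ell\})=k!\sum_{k_1+\dots+k_\ell=k}\alpha_1^{k_1}\cdots\alpha_\ell^{k_\ell}\]
and the $k_i$ range over non-negative integers. For $d=1$ the two games coincide. In any game, a state is a {\em $\rho$-approximate equilibrium} if the cost of each player is at most $\rho$ times the cost of her best response.

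Throughout, $d$ is a constant and the data are rational. We assume that a cheapest strategy under given non-negative resource prices can be found in polynomial time. This holds for explicitly listed strategies and for paths in a network. As in \cite{CFGS15}, all costs are positive. (A strategy of cost zero uses only resources with $f_e\equiv0$, so its owner can be placed there and ignored.)

\section{Marginal games}\label{sec:marginal}

Give each player $u$ a {\em multiplier} $X_u$. We allow two choices: either the $X_u$ are independent exponential random variables of mean $1$, or they all equal $1$. We identify a strategy $s$ of player $u$ with the random vector in $\mathbb{R}^E$ that equals $w_uX_u$ on the resources of $s$ and $0$ elsewhere. A {\em load} is any finite, possibly empty, sum of such vectors.

\begin{dfn}
For loads $x$ and $z$, let
\[\Phi(x\mid z)=\sum_{e\in E}\Ex\int_{z_e}^{z_e+x_e}f_e(\tau)\,d\tau.\]
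In the {\em marginal game}, the cost of player $u$ is $\hc_u(S)=\Phi\big(s_u\mid\sum_{v\neq u}s_v\big)$.
\end{dfn}

\begin{lemma}\label{lem:games}
With exponential multipliers, the marginal game is the $\Psi$-game. With unit multipliers, $\hc_u(S)\leq c_u(S)\leq(d+1)\hc_u(S)$.
\end{lemma}

\begin{proof}
Exponential multipliers have $\Ex X_u^j=j!$, so $\Ex[h(X_u)-h(0)]=\Ex\,h'(X_u)$ for every polynomial $h$. Let $z=\sum_{v\neq u}s_v$ and $e\in s_u$. Condition on $z_e$ and take $h(X)=\int_{z_e}^{z_e+w_uX}f_e$. This shows that $e$ contributes $w_u\Ex f_e(z_e+w_uX_u)$ to $\hc_u(S)$. Moreover,
\[\Ex(z_e+w_uX_u)^k=\Ex\Big(\sum_{v:\,e\in s_v}w_vX_v\Big)^k=\Psi_k(N_e(S)),\]
because the moments of the $X_v$ cancel the denominators of the multinomial coefficients.

For unit multipliers, note that if $0<w\leq L$, then $\int_{L-w}^L\tau^k\,d\tau$ is at most $wL^k$ and at least $\frac{L^{k+1}-(L-w)L^k}{k+1}=\frac{wL^k}{k+1}$.
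\end{proof}

\noindent{\bf Properties of marginal games.}
From now on we work in a marginal game, with either choice of multipliers.

\begin{lemma}\label{lem:properties}
Let $x,y,z$ be loads, let $\epsilon\in(0,1]$, and put $K_\epsilon=\left(\frac{2d+2}{\epsilon}\right)^{d+1}$. Then
\begin{enumerate}
\item[(a)] $\Phi(x+y\mid z)=\Phi(x\mid z)+\Phi(y\mid z+x)$;
\item[(b)] $0\leq\Phi(x\mid z)\leq\Phi(x\mid z+y)$;
\item[(c)] $\Phi(x+y\mid z)\leq(1+\epsilon)\Phi(x\mid z)+K_\epsilon\Phi(y\mid z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) splits the interval of integration, and (b) holds because $f_e$ is non-negative and non-decreasing. For (c), fix $e$ and the values of the multipliers. Then $G(r)=\int_{z_e}^{z_e+r}f_e$ is a polynomial of degree at most $d+1$ with non-negative coefficients, so $G(\lambda r)\leq\lambda^{d+1}G(r)$ for $\lambda\geq1$ and $r\geq0$. Put $\eta=\frac{\epsilon}{2d+2}$. Since $x_e+y_e\leq\max\{\frac{x_e}{1-\eta},\frac{y_e}{\eta}\}$,
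\[G(x_e+y_e)\leq(1-\eta)^{-(d+1)}G(x_e)+K_\epsilon G(y_e).\]
Now use $(1-\eta)^{d+1}\geq1-\frac\epsilon2\geq\frac1{1+\epsilon}$, sum over $e$, and take expectations.
\end{proof}

Below, we refer to these facts simply as (a), (b), and (c).

\medskip\noindent{\bf Partial potentials.}
For a set $R$ of players, let $\Phi_R(S)=\Phi(\sum_{u\in R}s_u\mid z)$, where $z=\sum_{u\notin R}s_u$. If the players of $R$ are numbered $1,\dots,r$ in any order, (a) gives
\begin{equation}\label{eq:chain}
\Phi_R(S)=\sum_{j=1}^r\Phi(s_j\mid z+s_1+\dots+s_{j-1}).
\end{equation}
The last term is $\hc_r(S)$, and the other terms do not involve $s_r$. Any player of $R$ can be numbered last. Hence {\em a move by a player of $R$ lowers $\Phi_R$ by exactly her gain}, that is, by the decrease in her cost.

\medskip\noindent{\bf The stretch of the potential function.}
Let $\hc^*_u(S)=\min_{t\in\Sigma_u}\hc_u(S_{-u},t)$. The {\em regret} of $u$ at $S$ is $\hc_u(S)-\hc^*_u(S)$. Put
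\[\theta=\frac{3+\sqrt5}{2}\ \text{ for $\Psi$-games of degree $1$},\qquad\theta=2K_{1/2}=2(4d+4)^{d+1}\ \text{ otherwise}.\]
The next lemma says that players with small regrets cannot jointly lower their partial potential by much more than a factor of $\theta$.

\begin{lemma}\label{lem:stretch}
Suppose that the states $S=(s_u)$ and $T=(t_u)$ agree outside $R$, and that every player of $R$ has regret at most $b$ at $S$, where $b\geq0$. Then $\Phi_R(S)\leq\theta\,\Phi_R(T)+2nb$.
\end{lemma}

\begin{proof}
Let $C=\sum_{u\in R}\hc_u(S)$ and $D=\sum_{u\in R}\hc_u(S_{-u},t_u)$. By (\ref{eq:chain}), (b), and the hypothesis,
\begin{equation}\label{eq:CD}
\Phi_R(S)\leq C\leq D+nb.
\end{equation}
Let $x$ and $y$ be the total loads of $R$ in $S$ and $T$, and let $z$ be that of the other players. By (b), $\hc_j(S_{-j},t_j)\leq\Phi(t_j\mid z+x+t_1+\dots+t_{j-1})$. Summing over $j\in R$ and using (a) and (c), we get
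\[D\leq\Phi(y\mid z+x)=\Phi(x+y\mid z)-\Phi(x\mid z)\leq\tfrac12\Phi_R(S)+K_{1/2}\Phi_R(T).\]
Together with (\ref{eq:CD}), this proves the lemma for $\theta=2K_{1/2}$.

For a $\Psi$-game of degree $1$ we compute directly. Fix a resource $e$, let $\alpha=a_{e,1}$, and let $\beta$ be the value of $f_e$ at the total weight of its users outside $R$. Let $P$ and $Q$ be the total weights of its users from $R$ in $S$ and $T$. Let $q\leq Q^2$ be the sum of the squares of the weights that make up $Q$, so that $\Ex y_e^2=Q^2+q$. Then $e$ contributes
\[\alpha P^2+\beta P\ \text{ to }C,\qquad\text{at most }\alpha(PQ+q)+\beta Q\ \text{ to }D,\qquad\tfrac\alpha2(Q^2+q)+\beta Q\ \text{ to }\Phi_R(T).\]
Put $\lambda=1+1/\sqrt5$, so that $\theta/2\leq\lambda\leq\theta$, and substitute these expressions into $(\lambda-1)C-\lambda D+\theta\Phi_R(T)$. The coefficient of $\beta$ is non-negative and that of $q$ is non-positive. So the contribution of $e$ is at least
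\[\alpha\big((\lambda-1)P^2-\lambda PQ+(\theta-\lambda)Q^2\big)=\frac{\alpha}{\sqrt5}\Big(P-\frac{1+\sqrt5}{2}\,Q\Big)^2\geq0.\]
Hence $C\leq\theta\Phi_R(T)+\lambda(C-D)$, and (\ref{eq:CD}) completes the proof.
\end{proof}

\section{The algorithm}\label{sec:algo}

The input is a marginal game, an initial state, and $\gamma\in(0,1]$. We may assume that $1/\gamma$ is an integer. Let $p$ be the least multiple of $\gamma$ with $p\geq\theta+\gamma$, and put
\[M=3pn/\gamma,\qquad g=(pK_\gamma+1)M.\]
Let $\hc_{\max}$ be the largest cost in the initial state. Let $\hc_{\min}=\min_u\min_{s\in\Sigma_u}\Phi(s\mid0)>0$, which by (b) is a lower bound on every cost.

The {\em slack} of player $u$ at $S$ is $p\,\hc^*_u(S)-\hc_u(S)$. It measures how far she is from being able to improve by a factor of $p$. Algorithm \ref{alg} keeps a set $A$ of {\em active} players and a {\em scale} $b$.

\begin{algorithm}[ht]
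$S\leftarrow$ the initial state;\quad $A\leftarrow\N$;\quad $b\leftarrow\hc_{\max}$\;
\While{$b>\hc_{\min}$}{
  \While{some $u\in A$ has regret $>b/g$ and slack $<b$}{
    move $u$ to a best response\;
  }
  remove from $A$ every player with regret $>b/g$\;
  $b\leftarrow b/g$\;
}
\Return $S$\;
\caption{Additive scaling in marginal games.}\label{alg}
\end{algorithm}

A {\em phase} is an iteration of the outer loop. A {\em checkpoint} is a moment at which the condition of that loop is tested. By construction,
\begin{equation}\label{eq:invariant}
\text{at every checkpoint, every active player has regret at most $b$.}
\end{equation}
A player removed from $A$ {\em retires}. She has a large regret although the inner loop has stopped, so she must also have a large slack. We will see that all later moves together are too small to use it up.

\begin{theorem}\label{thm:main}
In every marginal game of constant degree, Algorithm \ref{alg} computes a $(1+\gamma)p$-approximate equilibrium in time polynomial in the input size and $1/\gamma$.
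\end{theorem}

Since $p\leq\theta+2\gamma$, Lemma \ref{lem:games} turns this into the result that we are after. We use exponential multipliers for the first two items below and unit multipliers for the third.

\begin{theorem}\label{thm:final}
For constant $d$, a $\rho$-approximate equilibrium can be computed deterministically, in time polynomial in the input size and $1/\gamma$, with
\begin{enumerate}
\item $\rho=\frac{3+\sqrt5}{2}+7\gamma$ in $\Psi$-games of degree $1$, that is, in linear weighted congestion games;
\item $\rho=5(4d+4)^{d+1}=d^{d+o(d)}$ in $\Psi$-games of degree $d\geq2$;
\item $\rho=5(d+1)(4d+4)^{d+1}=d^{d+o(d)}$ in weighted congestion games of degree $d\geq2$.
\end{enumerate}
\end{theorem}

It remains to prove Theorem \ref{thm:main}. Both the running time and the guarantee follow from the next lemma, in which any number of phases may separate the two states.

\begin{lemma}\label{lem:key}
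Let $S$ and $b$ be the state and the scale at a checkpoint. Let $T$ be the state at that or any later moment, and let $R$ be the set of players who move in between. Then $\Phi_R(T)\leq\Phi_R(S)\leq Mb$.
\end{lemma}

\begin{proof}
The difference $\Phi_R(S)-\Phi_R(T)$ is the sum of the gains of the moves, and each gain is positive. This gives the first inequality.

Number the players of $R$ in the order of their last moves on the way to $T$, and let $\ell_j$ be the cost of player $j$ just after her last move. At that time, players $1,\dots,j$ and the players outside $R$ already use their strategies in $T$. By (b), $\ell_j$ is at least the $j$-th term of the expansion (\ref{eq:chain}) of $\Phi_R(T)$, so $\sum_j\ell_j\geq\Phi_R(T)$.

The scale never grows, so $j$ had slack less than $b$ just before that move. Her cost then exceeded $p\ell_j-b$, and her gain exceeded $(p-1)\ell_j-b$. Summing over $j$ gives $\Phi_R(S)-\Phi_R(T)\geq(p-1)\Phi_R(T)-nb$. On the other hand, all players of $R$ were active at the checkpoint, so Lemma \ref{lem:stretch} applies by (\ref{eq:invariant}). Thus
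\[p\,\Phi_R(T)-nb\ \leq\ \Phi_R(S)\ \leq\ \theta\,\Phi_R(T)+2nb.\]
Since $p-\theta\geq\gamma$, we get $\Phi_R(T)\leq3nb/\gamma$, and then $\Phi_R(S)\leq(3\theta/\gamma+2)nb\leq Mb$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm \ref{alg} runs in time polynomial in the input size and $1/\gamma$.
\end{lemma}

\begin{proof}
Each move in a phase of scale $b$ gains more than $b/g$. By Lemma \ref{lem:key}, these gains sum to at most $Mb$. So a phase has at most $Mg=O(n^2\gamma^{-d-3})$ moves, and there are $\lceil\log_g(\hc_{\max}/\hc_{\min})\rceil$ phases. The cost of a strategy is a sum of non-negative resource prices, each an explicit polynomial of degree at most $d+1$ in the weights. Hence all costs have polynomial bit length, and costs, best responses, and $\hc_{\min}$ can be computed exactly in polynomial time.
\end{proof}

\begin{lemma}\label{lem:guarantee}
The output $T$ satisfies $\hc_u(T)\leq(1+\gamma)p\,\hc^*_u(T)$ for every player $u$.
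\end{lemma}

\begin{proof}
If $u$ is active at the end, then (\ref{eq:invariant}) gives $\hc_u(T)\leq\hc^*_u(T)+\hc_{\min}\leq2\hc^*_u(T)$, and $p\geq2$.

Otherwise, let $S$ and $b$ be the state and the scale at the first checkpoint after she retires. The phase that has just ended had scale $gb$, so her slack at $S$ is at least $gb$:
\[\hc_u(S)\leq p\,\hc^*_u(S)-gb.\]
Let $R$ be the set of players who move afterwards; it does not contain $u$. Let $x$ and $y$ be the total loads of $R$ in $S$ and $T$, and let $z$ be that of the players outside $R\cup\{u\}$. Lemma \ref{lem:key} says that $\Phi(y\mid z+s_u)\leq\Phi(x\mid z+s_u)\leq Mb$. If $t$ is a best response of $u$ at $T$, then (a), (b), and (c) give
\begin{align*}
\hc_u(T)&=\Phi(s_u\mid z+y)\leq\Phi(s_u+y\mid z)=\Phi(s_u\mid z)+\Phi(y\mid z+s_u)\\
&\leq\hc_u(S)+Mb,\\[1mm]
\hc^*_u(S)&\leq\Phi(t\mid z+x)\leq\Phi(t+x\mid z)\leq(1+\gamma)\Phi(t\mid z)+K_\gamma\Phi(x\mid z)\\
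&\leq(1+\gamma)\hc^*_u(T)+K_\gamma Mb.
\end{align*}
Combining the three bounds and recalling the definition of $g$, we obtain
\[\hc_u(T)\leq(1+\gamma)p\,\hc^*_u(T)+(pK_\gamma+1)Mb-gb=(1+\gamma)p\,\hc^*_u(T).\qedhere\]
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:final}.

\section{Conclusions and open problems}\label{sec:open}

Apart from the constant in the linear case, the guarantee and the bound on the number of moves rest only on properties (a), (b), and (c). It would be interesting to find other games that have them. For $d\geq2$, our moves are best responses in a marginal game. We have not addressed the separate question of short best-response sequences in the weighted game itself, which is treated in \cite{CFGS15,GNS22}. Finally, the gap between existence and computation remains large. Can a guarantee polynomial in $d$ be achieved in polynomial time?

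\appendix
\section{A better guarantee for linear latency functions}\label{sec:two}

The constant for linear games can be improved by letting the players respond to modified costs, an idea that Skopalik and Vijayalakshmi \cite{SV20} used for unweighted games. The following bound is new as far as we know.

\begin{theorem}
In linear weighted congestion games, a $2(1+\gamma)^2$-approximate equilibrium can be computed in time polynomial in the input size and $1/\gamma$.
\end{theorem}

\begin{proof}
View strategies as vectors with unit multipliers. Put $\langle x,y\rangle=\sum_ea_{e,1}x_ey_e$, $\|x\|^2=\langle x,x\rangle$, and $\beta(x)=\sum_ea_{e,0}x_e$. If $x$ is the total load of $S$, then $c_u(S)=\langle x,s_u\rangle+\beta(s_u)\geq\|s_u\|^2$. Define
\[\tilde c_u(S)=c_u(S)+\tfrac12\|s_u\|^2,\qquad\tilde\Phi(S)=\tfrac12\|x\|^2+\beta(x)+\sum_v\|s_v\|^2.\]
A move by $u$ changes $\tilde\Phi$ and $\tilde c_u$ by the same amount, and $\frac32\|s_u\|^2\leq\tilde c_u(S)\leq\frac32c_u(S)$. Let $c^*_u$ be the true best-response cost, and let $c_{\min}$ be the least true cost of a player who is alone in the game.

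Run Algorithm \ref{alg} with $g=5n/\gamma$, starting at $b=\max_u\tilde c_u(S)$ and stopping once $b\leq c_{\min}/2$. Regrets, gains, and best responses now refer to $\tilde c$, while the slack is $2c^*_u-c_u$. When $u$ moves from $s$ to $t$ at scale $b$, her new modified cost is at most $\frac32c^*_u$. Hence $\|t\|^2\leq c^*_u$, and her gain is at least
\[2c^*_u-b+\tfrac12\|s\|^2-\tfrac32c^*_u\ \geq\ \tfrac12\big(\|s\|^2+\|t\|^2\big)-b.\]

Let $S,b,T,R$ be as in Lemma \ref{lem:key}, and let $x$ and $y$ be the total loads of $S$ and $T$. The first and last moves of $u\in R$, counted once if they coincide, gain at least $\frac12(\|s_u\|^2+\|t_u\|^2)-2b\geq\frac12\|s_u-t_u\|^2-2b$. Expanding the inner products gives
\[\tilde\Phi(S)-\tilde\Phi(T)=\sum_{u\in R}\big(\tilde c_u(S)-\tilde c_u(S_{-u},t_u)\big)+\tfrac12\sum_{u\in R}\|s_u-t_u\|^2-\tfrac12\|x-y\|^2,\]
and the first sum is at most $nb$ by (\ref{eq:invariant}). So the total gain $\Delta\geq0$ of all other moves satisfies $\Delta+\frac12\|x-y\|^2\leq3nb$. In particular, a phase has at most $2n+3ng$ moves, and the running time is polynomial as in Lemma \ref{lem:time}.

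Now let $T$ be the output. An active player has $c_u(T)\leq\tilde c_u(T)\leq\frac32c^*_u(T)+\frac12c_{\min}\leq2c^*_u(T)$. For a retired player, choose $S$ and $b$ as in Lemma \ref{lem:guarantee}, so that $c_u(S)\leq2c^*_u(S)-gb$. For every $t\in\Sigma_u$, the costs $c_u(S_{-u},t)$ and $c_u(T_{-u},t)$ are both at least $\|t\|^2$, and they differ by
\[|\langle x-y,t\rangle|\leq\gamma\|t\|^2+\frac{\|x-y\|^2}{4\gamma}\leq\gamma\|t\|^2+\frac{gb}{3}.\]
So each is at most $1+\gamma$ times the other, plus $gb/3$. Therefore
\[c_u(T)\leq(1+\gamma)\Big(c_u(S)+\frac{gb}3\Big)\leq2(1+\gamma)\Big(c^*_u(S)-\frac{gb}3\Big)\leq2(1+\gamma)^2c^*_u(T).\qedhere\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ARV08}
H. Ackermann, H. R\"oglin, and B. V\"ocking. On the impact of combinatorial structure on congestion games. {\em Journal of the ACM}, 55(6), 2008.

\bibitem{AAE05}
B. Awerbuch, Y. Azar, and A. Epstein. The price of routing unsplittable flow. In {\em Proceedings of STOC}, pages 57--66, 2005.

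\bibitem{BMW56}
M. Beckmann, C. B. McGuire, and C. B. Winsten. {\em Studies in the Economics of Transportation}. Yale University Press, 1956.

\bibitem{BP25}
S. Brazitikos and C. Pandis. Sharp inequalities for symmetric polynomials, Hunter's conjecture, and moments of exponential random variables. arXiv:2512.12254, 2025.

\bibitem{CF21}
I. Caragiannis and A. Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. {\em Journal of Computer and System Sciences}, 117: 40--48, 2021.

\bibitem{CFG14}
I. Caragiannis, A. Fanelli, and N. Gravin. Short sequences of improvement moves lead to approximate equilibria in constraint satisfaction games. arXiv:1402.3450, 2014.

\bibitem{CFGS11}
I. Caragiannis, A. Fanelli, N. Gravin, and A. Skopalik. Efficient computation of approximate pure Nash equilibria in congestion games. In {\em Proceedings of FOCS}, pages 532--541, 2011.

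\bibitem{CFGS15}
I. Caragiannis, A. Fanelli, N. Gravin, and A. Skopalik. Approximate pure Nash equilibria in weighted congestion games: Existence, efficient computation, and structure. {\em ACM Transactions on Economics and Computation}, 3(1), 2015. arXiv:1107.2248.

\bibitem{FPT04}
A. Fabrikant, C. H. Papadimitriou, and K. Talwar. The complexity of pure Nash equilibria. In {\em Proceedings of STOC}, pages 604--612, 2004.

\bibitem{FGKS17}
M. Feldotto, M. Gairing, G. Kotsialou, and A. Skopalik. Computing approximate pure Nash equilibria in Shapley value weighted congestion games. In {\em Proceedings of WINE}, 2017. arXiv:1710.01634.

\bibitem{FKS05}
D. Fotakis, S. Kontogiannis, and P. G. Spirakis. Selfish unsplittable flows. {\em Theoretical Computer Science}, 2005.

\bibitem{GNS22}
Y. Giannakopoulos, G. Noarov, and A. S. Schulz. Computing approximate equilibria in weighted congestion games via best-responses. {\em Mathematics of Operations Research}, 47(1): 643--664, 2022. arXiv:1810.12806.

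\bibitem{GP23}
Y. Giannakopoulos and D. Po\c{c}as. A unifying approximate potential for weighted congestion games. {\em Theory of Computing Systems}, 67: 855--876, 2023.

\bibitem{HK12}
T. Harks and M. Klimm. On the existence of pure Nash equilibria in weighted congestion games. {\em Mathematics of Operations Research}, 37: 419--436, 2012.

\bibitem{OPS04}
J. B. Orlin, A. P. Punnen, and A. S. Schulz. Approximate local search in combinatorial optimization. {\em SIAM Journal on Computing}, 33(5): 1201--1214, 2004.

\bibitem{R73}
R. W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. {\em International Journal of Game Theory}, 2: 65--67, 1973.

\bibitem{SV20}
A. Skopalik and V. Ravindran Vijayalakshmi. Improving approximate pure Nash equilibria in congestion games. arXiv:2007.15520, 2020.

\bibitem{T85}
\'E. Tardos. A strongly polynomial minimum cost circulation algorithm. {\em Combinatorica}, 5(3): 247--255, 1985.

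\end{thebibliography}
\end{document}
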